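\documentclass[journal,11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ce}{C_{\mathrm{erg}}}

\begin{document}

\title{Block-Fading Channels with a Decoding Deadline: Expected Capacity and Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expected capacity of a block-fading Gaussian channel is determined for a decoding deadline of any number $L$ of blocks, when the receiver knows the fading and the transmitter learns it one block late. Exact solutions were previously available for one block and for certain two-block cases. For \textit{finite-state} fading with an arbitrary joint law, the entire region of rates decodable after the different state sequences is found, and the expected capacity is shown to be the value of a geometric program. The optimal scheme combines superposition coding with backward decoding across blocks, and feeding back the outputs of past blocks does not improve on it. The result is extended to independent and identically distributed (i.i.d.) fading with a \textit{general law}. For i.i.d.\ fading with finitely many positive gains, separate coding in each block is shown to be strictly sub-optimal, and the gap to the ergodic capacity is shown to be of order $1/L$. Finally, \textit{without feedback}, the gap is shown to be $\sigma\sqrt{(\ln L)/L}+O(L^{-1/2})$, where $\sigma^{2}$ is the variance of the capacity of a block.
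\end{abstract}

\section{Introduction}

A block-fading channel models a wireless link whose gain stays fixed for many symbols and then changes. If the receiver must decode within $L$ blocks, the fading does not average out, and a transmitter that does not know the current gain cannot tell what rate the link will support. It can, however, encode so that the receiver recovers more bits when the channel turns out to be better. The largest mean rate obtainable in this way is the \textit{expected capacity}; see \cite{EGL,VS} for general formulations.

For $L=1$ the problem is well understood. Cover \cite{Cover} proposed treating each possible state as a receiver of a broadcast channel. That channel is degraded, so superposition coding is optimal by the converse of Bergmans \cite{Bergmans}. The best layering for a continuous fading law is given in \cite{SS}, and the worst-case loss relative to the ergodic capacity is found in \cite{Yoo}.

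Much less is known for $L\geq2$. There is now one virtual receiver for each \textit{sequence} of states, and two sequences need not be comparable. Whiting and Yeh \cite{WY} posed the problem with delayed state feedback and a finite deadline. They proved a broadcast strategy optimal for one block and, in certain cases, for two blocks. The survey \cite{TSS} describes later work, including a scheme for two blocks and two states built on El Gamal's region for a product of unmatched broadcast channels \cite{ElGamal}. To our knowledge, the expected capacity for a general deadline and a general set of states has remained open.

Achievable schemes that use feedback come from the study of hybrid automatic repeat request. Layering is combined with retransmissions in \cite{SSarq}. Popovski \cite{Pop} uses the delayed state to place, in the next packet, exactly the redundancy that the previous packet lacks; the receiver then decodes backwards. A version of this idea for standard codes appears in \cite{Jabi}. Trillingsgaard and Popovski \cite{TP} prove such a scheme optimal, under an average latency constraint, within a class of protocols that end by decoding all the bits they have introduced. That converse does not cover a hard deadline at which only part of the data is recovered.

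In this paper, we solve the problem for every $L$ when the feedback delay is one block. We take up the question of separability studied by Sankar, Shang, Erkip, and Poor \cite{SSEP}. For ergodic fading interference channels they show that, when a signal must be decoded at several receivers, the decoding constraints should be imposed after pooling the fading states and not in each state. A signal that cannot be decoded in a weak state is then removed with the help of the strong states, and \textit{separable} coding is in general sub-optimal. A similar effect arises for the virtual receivers of a single link. A layer that cannot be decoded in its own block is kept, and it is decoded later to the extent that the remaining blocks allow.

The main new step is the converse. A general code may deliver unrelated sets of bits along different state sequences, so a block has to serve many possible futures. We show that the input of each block can be replaced by one layered Gaussian code that is at least as good for \textit{every} subset of the message and \textit{every} state at once. The rates of the layers are read from the chords of an entropy power curve, and Costa's concavity theorem \cite{Costa} shows that they form a valid layering. A related extremal property of superposition codes, for the estimation error at a lower signal-to-noise ratio, is due to Bustin and Shamai \cite{BS}.

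We then ask how fast the ergodic capacity is approached. With feedback, the loss summed over all $L$ blocks stays bounded, and at high power we find it in closed form. Without feedback, we prove that every code loses order $\sqrt{L\ln L}$, and that a single codeword spread over all blocks attains the best leading constant. Outdated state information therefore has a large effect on delay even when it says nothing about future states.

Section \ref{S2} gives the model, and Section \ref{S3} states the results. The single-block inequality behind the converse is derived in Section \ref{S4}. Section \ref{S5} contains the proofs of the theorems. Examples follow in Section \ref{S6}, and Section \ref{S7} concludes.

\section{\label{S2}Channel Model and Preliminaries}

Transmission lasts $L$ blocks of $n$ symbols each. After removing the phase of the fading, the receiver observes
\begin{equation}
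Y_{l}=\sqrt{S_{l}}\,X_{l}+Z_{l},\qquad l=1,\ldots,L,
\end{equation}
where $X_{l}\in\mathbb{C}^{n}$ and the $Z_{l}\sim\mathcal{CN}(0,I)$ are independent of each other, of the gains, and of the message. The receiver knows $S_{l}$, and the transmitter learns it at the end of block $l$. Except in Theorem \ref{T2}, the gains take values in a finite set
\[
0=s_{0}<s_{1}<\cdots<s_{M}.
\]
We put $t_{m}=1/s_{m}$ for $1\leq m\leq M$, and $t_{M+1}=0$. A \textit{history} $h=(m_{1},\ldots,m_{l})$ lists the indices of the first $l$ gains. A \textit{power budget} assigns a number $P(h)\geq0$ to each history of length less than $L$.

\begin{definition}
A code has a message $W$ consisting of finitely many independent uniform bits. After a history $h$ of length $l-1$, the encoder sends $X_{l}=f_{h}(W)$, with $\E\Vert X_{l}\Vert^{2}\leq nP(h)$. For each history $h$ of length $l\in\{1,\ldots,L\}$, the code specifies a set $T(h)$ of bit positions and a decoder that estimates $W_{T(h)}$ from $Y_{1},\ldots,Y_{l}$.
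\end{definition}

No relation among the sets $T(h)$ is assumed.

\begin{definition}
A family $\{R(h)\}$ of nonnegative rates is achievable if there are codes with $n\rightarrow\infty$ such that, for every $h$, the error probability given $h$ tends to zero and $\liminf|T(h)|(\ln2)/n\geq R(h)$. The capacity region $\mathcal{C}_{L}$ is the closure of the set of achievable families. The expected capacity is
\begin{equation}
C_{L}=\max_{R\in\mathcal{C}_{L}}\frac{1}{L}\sum_{|h|=L}\Pr(h)R(h).
\end{equation}
We write $C_{L}^{\mathrm{nf}}$ for the same quantity when the encoder may not depend on the gains.
\end{definition}

The region $\mathcal{C}_{L}$ does not depend on the law of the gains. We use the following notation.

\begin{itemize}
\item Rates are in nats, $C(x)=\ln(1+x)$, and $(x)^{+}=\max(x,0)$.
\item $|h|$ is the length of $h$, $h^{i}$ is its prefix of length $i$, and $Y^{i}=(Y_{1},\ldots,Y_{i})$.
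\item $Q(\cdot)$ is the upper tail of the standard normal law.
\end{itemize}

\begin{definition}
A \textit{layering} is a vector $\rho$ with $0\leq\rho_{1}\leq\cdots\leq\rho_{M}$. We set $\rho_{0}=0$ and $\rho_{M+1}=\infty$. For $u,r\geq0$ and $0\leq m\leq M$, define
\begin{align}
z(u)&=\sum_{j=1}^{M}(t_{j}-t_{j+1})\left(e^{\rho_{j}-u}-1\right)^{+},\label{z}\\
a_{m}(u)&=u+C(s_{m}z(u)),\\
\psi_{m}(r)&=a_{m}(\max(r,\rho_{m}))-a_{m}(\rho_{m}).\label{psi}
\end{align}
We call $z(0)$ the power of the layering and $\psi_{m}$ its \textit{backlog map} in state $m$.
\end{definition}

These quantities describe a superposition code that carries an ordered queue of data. The first $\rho_{m}$ nats are decodable at gain $s_{m}$, and $z(u)$ is the power that remains after the first $u$ nats are cancelled. We will see that $\psi_{m}(r)$ is the amount of further data that a receiver in state $m$ needs to recover the first $r$ nats. It is convenient to write
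\begin{equation}
N_{k}=\sum_{j=k}^{M}(t_{j}-t_{j+1})e^{\rho_{j}},\quad1\leq k\leq M,\qquad N_{M+1}=0.\label{Nk}
\end{equation}

\begin{lemma}
\label{L1}Every layering has the following properties.

(a) For $1\leq k\leq M+1$ and $\rho_{k-1}\leq u\leq\rho_{k}$,
\begin{equation}
e^{u}(t_{k}+z(u))=N_{k},\label{id}
\end{equation}
and in the interior of this interval
\begin{equation}
a_{m}^{\prime}(u)=\frac{1-s_{m}t_{k}}{1+s_{m}z(u)}.\label{slope}
\end{equation}

(b) The function $a_{m}$ is nonincreasing on $[0,\rho_{m}]$. The map $\psi_{m}$ is nondecreasing and $1$-Lipschitz, vanishes exactly on $[0,\rho_{m}]$, and is jointly continuous in $(\rho,r)$. Moreover,
\begin{equation}
r-\psi_{m}(r)\leq C(s_{m}z(0)).\label{drop}
\end{equation}

(c) For $m\geq1$,
\begin{equation}
\psi_{m}(r)=\max_{m\leq k\leq M+1}\ln\frac{(t_{m}-t_{k})e^{r}+N_{k}}{N_{m}}.\label{lse}
\end{equation}
\end{lemma}

\begin{IEEEproof}
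On the interval in (a), the sum (\ref{z}) consists of the terms $j\geq k$ and equals $e^{-u}N_{k}-t_{k}$. This gives (\ref{id}) and $z^{\prime}=-(z+t_{k})$, and hence (\ref{slope}).

The derivative (\ref{slope}) is nonpositive for $k\leq m$ and lies in $(0,1]$ for $k>m$. Also $r-\psi_{m}(r)\leq a_{m}(\rho_{m})\leq a_{m}(0)$. Continuity is clear from the definitions, so (b) holds.

The terms of (\ref{z}) that are positive form a final segment of the index set. Hence, for $r\geq\rho_{m}$, we have $z(r)=\max_{k\geq m}(e^{-r}N_{k}-t_{k})$. Since $a_{m}(\rho_{m})=\ln(N_{m}/t_{m})$, this gives (\ref{lse}) for $r\geq\rho_{m}$. The right side of (\ref{lse}) is nonnegative, nondecreasing, and zero at $\rho_{m}$, so (\ref{lse}) also holds for $r<\rho_{m}$.
\end{IEEEproof}

\begin{definition}
A \textit{policy} assigns to each history $h$ with $|h|<L$ a layering of power at most $P(h)$, with backlog maps $\psi_{m}^{h}$. For $h=(m_{1},\ldots,m_{l})$, let
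\begin{equation}
\Psi_{h}=\psi_{m_{l}}^{h^{l-1}}\circ\cdots\circ\psi_{m_{1}}^{h^{0}},\qquad R^{\ast}(h)=\max\{r\geq0:\Psi_{h}(r)=0\}.
\end{equation}
For the empty history, $\Psi_{h}$ is the identity.
\end{definition}

\section{\label{S3}Main Results}

\subsection{Finite-State Fading}

Our main theorem describes all the rates that can be decoded, at the deadline and at every earlier block.

\begin{theorem}
\label{T1}For every $L$, every finite set of gains, and every power budget,
\begin{equation}
\mathcal{C}_{L}=\bigcup_{\text{policies}}\left\{R:0\leq R(h)\leq R^{\ast}(h)\text{ for all }1\leq|h|\leq L\right\}.\label{region}
\end{equation}
Consequently, for any joint law of the gains,
\begin{equation}
C_{L}=\max_{\text{policies}}\frac{1}{L}\sum_{|h|=L}\Pr(h)R^{\ast}(h).\label{cap}
\end{equation}
The region is achieved with every $T(h)$ an initial segment of the message. It does not grow if $X_{l}$ may also depend on $Y^{l-1}$.
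\end{theorem}

\begin{corollary}
\label{C1}For $h=(m_{1},\ldots,m_{l})$ we have $R^{\ast}(h)=\ln x_{1}$, where $x_{l+1}=1$ and
\begin{equation}
x_{i}=\min_{m_{i}<k\leq M+1}\frac{x_{i+1}N_{m_{i}}(h^{i-1})-N_{k}(h^{i-1})}{t_{m_{i}}-t_{k}},\label{rec}
\end{equation}
with $x_{i}=x_{i+1}$ if $m_{i}=0$. The maximization (\ref{cap}) is a geometric program, and so is convex in logarithmic variables.
\end{corollary}

\begin{remark}
For $L=1$ we get $R^{\ast}(m)=\rho_{m}$ subject to $z(0)\leq P$, which is the degraded Gaussian broadcast region.
\end{remark}

\begin{remark}
The gains may be dependent, for example Markov. A power constraint that is averaged over blocks or states is handled by also maximizing over the budget. Since the whole region is known, the same family of schemes is optimal for any criterion that is nondecreasing in the decoded rates.
\end{remark}

\subsection{General Fading Laws}

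From here on, the gains are i.i.d.\ copies of $S$ and $P(h)=P>0$. For a general law, histories are sequences of gains, and codes depend measurably on them. The expected capacity $C_{L}(S)$ is the supremum of the limiting mean rates per block of code sequences whose error probability vanishes uniformly over histories.

\begin{theorem}
\label{T2}If $\E[\ln(1+S)]<\infty$, then
\begin{equation}
C_{L}(S)=\sup_{\phi}C_{L}(\phi(S)),
\end{equation}
where $\phi$ ranges over finite-valued quantizers with $0\leq\phi(s)\leq s$, and each $C_{L}(\phi(S))$ is given by (\ref{cap}).
\end{theorem}

\begin{remark}
This covers Rayleigh, Rician, and Nakagami fading. An explicit error bound is given in (\ref{err}).
\end{remark}

\subsection{The Cost of the Deadline}

In the last two theorems, $M\geq2$, the gain $S$ is never zero, and each of $s_{1},\ldots,s_{M}$ has positive probability. Let
\[
c_{m}=C(s_{m}P),\quad\Ce=\E[C(SP)],\quad\sigma^{2}=\operatorname{Var}[C(SP)],\quad\pi_{m}=\Pr(S\geq s_{m}).
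\]
Separable coding, in which each block has its own message and is decoded by itself, achieves at most $C_{1}$.

\begin{theorem}
\label{T3}Let $\Delta_{L}=L(\Ce-C_{L})$.

(a) The sequence $\Delta_{L}$ is nondecreasing, and
\[
0<\Delta_{1}\leq\Delta_{L}\leq\left(\lceil c_{M}/c_{1}\rceil-1\right)(\Ce-c_{1}).
\]

(b) Let $z^{\ast}=\max_{2\leq m\leq M}(\pi_{m}t_{1}-t_{m})^{+}/(1-\pi_{m})$. If $2c_{1}\geq c_{M}+C(s_{1}z^{\ast})$, which holds for all large $P$, then for every $L$
\begin{equation}
C_{L}=\frac{L-1}{L}\Ce+\frac{1}{L}\int_{0}^{P}\max_{1\leq m\leq M}\frac{\pi_{m}}{t_{m}+z}\,dz.\label{closed}
\end{equation}

(c) For every $P>0$ and $L\geq2$, we have $C_{L}>C_{1}$.
\end{theorem}

\subsection{No Feedback}

\begin{theorem}
\label{T4}As $L\rightarrow\infty$,
\begin{equation}
C_{L}^{\mathrm{nf}}=\Ce-\sigma\sqrt{\frac{\ln L}{L}}+O\!\left(L^{-1/2}\right).
\end{equation}
This is achieved by one codeword that spans all blocks.
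\end{theorem}

\begin{remark}
The assumption on the gains cannot simply be dropped. If $S$ takes only the value zero and one positive value, separable coding achieves $\Ce$ for every $L$.
\end{remark}

\section{\label{S4}A Single Block: Extremality of Layered Codes}

Let $X\in\mathbb{C}^{n}$ satisfy $\E\Vert X\Vert^{2}\leq nP$, let $V$ be any side information, and let $Z\sim\mathcal{CN}(0,I)$ be independent of all other variables. Write
\[
Y(s)=\sqrt{s}\,X+Z,\qquad F_{V}(s)=\frac{1}{n}I(X;Y(s)|V).
\]
We use Costa's theorem \cite{Costa} in the following form: for any $X\in\mathbb{C}^{n}$ with finite second moment, the entropy power of $X+\sqrt{t}Z$ is concave in $t>0$. Up to a constant factor, this entropy power equals $t\exp(I(X;Y(1/t))/n)$.

\begin{lemma}
\label{L2}The function $N(t)=t\exp(F_{V}(1/t))$, with $N(0)=0$, is concave on $[0,\infty)$, and all its chords have slope at least one. In particular, if $0<s\leq s^{\prime}$, $F_{V}(s)=C(sy)$, and $F_{V}(s^{\prime})=C(s^{\prime}y^{\prime})$, then $y^{\prime}\leq y$.
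\end{lemma}

\begin{IEEEproof}
Let $N_{v}$ be the same function for the law of $X$ given $V=v$. It is concave by Costa's theorem, and $N(t)=\exp\E[\ln N_{V}(t)]$. The geometric mean is concave and nondecreasing in its arguments, so $N$ is concave on $(0,\infty)$. Since $N\geq0$, setting $N(0)=0$ preserves concavity.

If some chord had slope less than one, concavity would give $N(t)<t$ for large $t$. This contradicts $F_{V}\geq0$. Thus $N(t)-t$ is nondecreasing. Its values at $1/s$ and $1/s^{\prime}$ are $y$ and $y^{\prime}$.
\end{IEEEproof}

The last assertion of Lemma \ref{L2} is the inequality used in \cite{Bergmans}. The next lemma needs the full concavity. Note the order of its quantifiers: the layering is chosen before $U$ and $m$.

\begin{lemma}
\label{L3}There is a layering of power at most $P$, depending only on the law of $(X,V)$, with the following property. For every finite-valued $U$ jointly distributed with $(X,V)$ and every $0\leq m\leq M$,
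\begin{equation}
\frac{1}{n}H(U|V,Y(s_{m}))\geq\psi_{m}\!\left(\frac{1}{n}H(U|V)\right).\label{key}
\end{equation}
\end{lemma}

\begin{IEEEproof}
With $N(\cdot)$ as in Lemma \ref{L2}, define
\begin{equation}
e^{\rho_{k}}=\frac{N(t_{k})-N(t_{k+1})}{t_{k}-t_{k+1}},\qquad k=1,\ldots,M.
\end{equation}
These slopes are at least one. They are nondecreasing in $k$, because the intervals move to the left as $k$ grows. So $\rho$ is a layering. The sum (\ref{Nk}) telescopes to $N_{k}=N(t_{k})$, and (\ref{id}) becomes
\begin{equation}
F_{V}(s_{k})=u+C(s_{k}z(u)),\qquad\rho_{k-1}\leq u\leq\rho_{k},\quad1\leq k\leq M.\label{match}
\end{equation}
Taking $k=1$ and $u=0$ gives $C(s_{1}z(0))=F_{V}(s_{1})\leq C(s_{1}P)$. Hence the power is at most $P$.

Let $r=H(U|V)/n$. If $m=0$, then (\ref{key}) is an equality, and if $r\leq\rho_{m}$, its right side is zero. Assume that $m\geq1$ and $r>\rho_{m}$. The chain rule gives, for every $s$,
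\begin{equation}
\frac{1}{n}H(U|V,Y(s))=r-F_{V}(s)+F_{U,V}(s).\label{chain}
\end{equation}
By (\ref{psi}) and (\ref{match}), $\psi_{m}(r)=r-F_{V}(s_{m})+C(s_{m}z(r))$. It therefore suffices to prove
\begin{equation}
F_{U,V}(s_{m})\geq C(s_{m}z(r)).\label{goal}
\end{equation}
If $r\geq\rho_{M}$, then $z(r)=0$ and (\ref{goal}) holds. Otherwise, choose $k$ with $m<k\leq M$ and $\rho_{k-1}\leq r\leq\rho_{k}$. The left side of (\ref{chain}) is nonnegative at $s=s_{k}$, so (\ref{match}) gives
\[
F_{U,V}(s_{k})\geq F_{V}(s_{k})-r=C(s_{k}z(r)).
\]
Lemma \ref{L2}, with side information $(U,V)$ and gains $s_{m}<s_{k}$, now yields (\ref{goal}).
\end{IEEEproof}

\section{\label{S5}Proofs}

\subsection{Finite-State Fading: Proof of Theorem \ref{T1}}

\subsubsection{Converse}

Take a sequence of codes achieving $R$, and allow $X_{l}$ to depend on $Y^{l-1}$. By shrinking the sets $T(h)$, we may assume that $R_{n}(h)=|T(h)|(\ln2)/n$ converges to $R(h)$.

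Fix $n$ and a history $g$ of length $i-1<L$. By causality, the law of $(W,Y^{i-1},X_{i})$ is the same for all state sequences that begin with $g$. The noise $Z_{i}$ is independent of this triple. Apply Lemma \ref{L3} with $X=X_{i}$ and $V=Y^{i-1}$, and assign the resulting layering to $g$. Doing this for every $g$ defines a policy, whose composed maps we denote by $\Psi_{h}^{(n)}$.

Now fix $h=(m_{1},\ldots,m_{l})$ and let $U=W_{T(h)}$. Along $h$, put $r_{i}=H(U|Y^{i-1})/n$. Then $r_{1}=R_{n}(h)$, and (\ref{key}) gives
\[
r_{i+1}\geq\psi_{m_{i}}^{h^{i-1}}(r_{i}),\qquad i=1,\ldots,l.
\]
The backlog maps are nondecreasing, so
\begin{equation}
\Psi_{h}^{(n)}(R_{n}(h))\leq\frac{1}{n}H(U|Y^{l}).\label{fano}
\end{equation}
The right side tends to zero by Fano's inequality.

A layering of power at most $P(g)$ satisfies $t_{M}(e^{\rho_{M}}-1)\leq P(g)$, so the set of policies is compact. Pass to a convergent subsequence. By (\ref{fano}) and joint continuity, the limiting policy has $\Psi_{h}(R(h))=0$ for every $h$. Thus $R(h)\leq R^{\ast}(h)$. The same compactness argument shows that the right side of (\ref{region}) is closed, and it is bounded by (\ref{drop}).

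\subsubsection{Achievable Scheme}

The scheme applies backtrack retransmission \cite{Pop,Jabi} to each layer of a sufficiently fine superposition code. Fix a policy and rates with $\Psi_{h}(R(h))=0$ for all $h$.

\textit{Queues.} Represent the message by an interval $[0,D]$. By (\ref{drop}), we can take $D\geq\max_{h}R(h)$ so large that $\Psi_{g}(D)\geq\rho_{M}(g)$ whenever $|g|<L$. To each history $g$ we attach a \textit{queue}, which is an ordered finite list of subintervals of $[0,D]$ with total length $\Psi_{g}(D)$. The first queue is $[0,D]$.

Suppose that the queue at $g$ has been defined and $|g|<L$. Cut it at the positions
\[
0,\qquad\rho_{1}(g),\ldots,\rho_{M}(g),\qquad\Psi_{g}(D),\qquad\Psi_{g}(R(h))\text{ for every proper extension }h\text{ of }g.
\]
List these positions as $0=u_{0}<\cdots<u_{J}$, and call the part between $u_{j-1}$ and $u_{j}$ \textit{segment} $j$. If the next state is $m$, retain from segment $j$ an initial part of length $\psi_{m}^{g}(u_{j})-\psi_{m}^{g}(u_{j-1})$. This is possible because $\psi_{m}^{g}$ is nondecreasing and $1$-Lipschitz. The retained parts, in order, form the queue at $(g,m)$. The parts retained from segments $1,\ldots,j$ make up its initial portion of length $\psi_{m}^{g}(u_{j})$.

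Let $d_{j}$ be the length that is not retained from segment $j$. With $z$ taken from the layering at $g$,
\begin{equation}
d_{j}\leq C(s_{m}z(u_{j-1}))-C(s_{m}z(u_{j})).\label{layer}
\end{equation}
For $u_{j}\leq\rho_{m}$, this holds because $a_{m}$ is nonincreasing on $[0,\rho_{m}]$. For $u_{j-1}\geq\rho_{m}$, it holds with equality by (\ref{psi}).

Only finitely many cuts are made over all histories, and together they partition $[0,D]$ into intervals. Fix $\epsilon\in(0,1)$, and let an interval of length $\lambda$ in this partition stand for $\lfloor n(1-\epsilon)\lambda/\ln2\rfloor$ message bits. Every segment and every retained part is then a fixed set of bits.

\textit{Encoding.} For each $g$ and $j$, draw an independent codebook indexed by the bits of segment $j$. Its entries are i.i.d.\ complex Gaussian with variance $(1-\epsilon^{\prime})(z(u_{j-1})-z(u_{j}))$, where $\epsilon^{\prime}>0$. After history $g$, the transmitter sends the sum of the $J$ selected codewords. If the energy of this sum exceeds $nP(g)$, it sends zero instead. This event has vanishing probability, and we count it as an error.

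\textit{Decoding one block.} Suppose that the block following $g$ had state $m$, and that the receiver knows the initial portion of length $\psi_{m}^{g}(u_{j})$ of the queue at $(g,m)$. We claim that it can recover the initial portion of length $u_{j}$ of the queue at $g$.

The receiver treats segments $i=1,\ldots,j$ in order. It subtracts the codewords of the earlier segments and regards those of the later segments as noise. Over the random codebooks, this noise is i.i.d.\ Gaussian and independent of codebook $i$. The retained bits of segment $i$ are known, which leaves at most $e^{n(1-\epsilon)d_{i}}$ candidates. If $d_{i}=0$, there is nothing to decode. Otherwise, (\ref{layer}) shows that for small $\epsilon^{\prime}$ the rate of the candidates is strictly below the capacity of the resulting Gaussian channel. The error probability therefore vanishes, which proves the claim.

\textit{Backward decoding.} After a history $h$ of length $l$, put $r_{i}=\Psi_{h^{i-1}}(R(h))$. For $i\leq l$, this is a cut position of the queue at $h^{i-1}$. Also $r_{l+1}=0$, so the receiver trivially knows the portion of length $r_{l+1}$ of the queue at $h$. Applying the claim to blocks $l,l-1,\ldots,1$ recovers the portion of length $r_{1}=R(h)$ of the message.

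There are finitely many histories and decoding steps. A union bound thus gives one choice of codebooks for which all error probabilities vanish. The rates tend to $(1-\epsilon)R(h)$, and $\epsilon$ is arbitrary.

\subsubsection{Optimal Policies}

We now prove Corollary \ref{C1}. For $d\geq0$ and $m\geq1$, (\ref{lse}) shows that $\psi_{m}(r)\leq d$ if and only if
\begin{equation}
(t_{m}-t_{k})e^{r}+N_{k}\leq e^{d}N_{m}\qquad\text{for all }m<k\leq M+1.\label{gp}
\end{equation}
Solving for the largest $e^{r}$, from the last block to the first, gives (\ref{rec}).

For the second assertion, take as variables the $N_{k}(g)$ and, for each $h$ of length $L$, numbers $x_{1},\ldots,x_{L}\geq1$, with $x_{L+1}=1$. Impose (\ref{gp}) with $e^{r}=x_{i}$ and $e^{d}=x_{i+1}$, or $x_{i}\leq x_{i+1}$ when $m_{i}=0$. The $N_{k}$ come from a layering of power at most $P(g)$ exactly when
\[
N_{2}+t_{1}-t_{2}\leq N_{1}\leq t_{1}+P(g)
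\]
and, for $2\leq k\leq M$,
\[
(t_{k}-t_{k+1})N_{k-1}+(t_{k-1}-t_{k})N_{k+1}\leq(t_{k-1}-t_{k+1})N_{k}.
\]
Each constraint bounds a posynomial by a monomial. The objective $\sum_{h}\Pr(h)\ln x_{1}(h)$ is the logarithm of a monomial. This is a geometric program.

\subsection{General Fading Laws: Proof of Theorem \ref{T2}}

\subsubsection{Converse}

Fix $B,\alpha>0$ and an integer $J\geq1$. Consider the grid $\{B(1+\alpha)^{-j}:0\leq j\leq J\}$, and let $\eta$ be its smallest point. Let $S^{+}$ be the smallest grid point that is at least $\min(S,B)$.

Take a code for $S$. For each block $l$ and each grid point $x$ of positive probability, independently draw a representative from the law of $S$ given $S^{+}=x$. On the channel with gains $S_{l}^{+}$, run the code as if the gains were these representatives, with the receiver degrading its output accordingly. Decode nothing if a representative that is used exceeds $B$.

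The sequence of representatives that is used has the law of $(S_{1},\ldots,S_{L})$. By Fano's inequality, the mean rate given up by not decoding is asymptotically at most
\[
\tau(B)=\E\left[\frac{1}{L}\sum_{l=1}^{L}C(S_{l}P)\,\mathbf{1}\{\max_{i}S_{i}>B\}\right].
\]
Fixing the best draw for each $n$ gives $C_{L}(S^{+})\geq C_{L}(S)-\tau(B)$.

Let $S^{\prime}$ equal $S^{+}$, except that the value $\eta$ is replaced by zero. Use an optimal policy for $S^{+}$ on this channel, treating a zero in the history as $\eta$. Denote the resulting maps and rates by $\Psi_{h}^{\prime}$ and $R^{\prime}(h)$, and the original rates by $R^{\ast}(h)$. By (\ref{drop}), each replacement raises one backlog map by at most $C(\eta P)$. All the maps are nondecreasing and $1$-Lipschitz, so
\[
\Psi_{h}^{\prime}(R^{\ast}(h))\leq L\,C(\eta P).
\]
On the geometric grid, (\ref{slope}) shows that each $\psi_{m}$ has slope at least
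\[
\theta=\frac{\alpha}{(1+\alpha)(1+BP)}
\]
to the right of $\rho_{m}$. When $\Psi_{h}^{\prime}(r)>0$, every map in the composition is evaluated in that range. Hence $\Psi_{h}^{\prime}$ has slope at least $\theta^{L}$ to the right of $R^{\prime}(h)$. It follows that $R^{\prime}(h)\geq R^{\ast}(h)-L\theta^{-L}C(\eta P)$.

Finally, let $\phi(S)=S^{\prime}/(1+\alpha)$, so that $\phi(S)\leq S$. Using a fraction $1/(1+\alpha)$ of each block at power $(1+\alpha)P$ shows that $C_{L}(\phi(S))\geq C_{L}(S^{\prime})/(1+\alpha)$. Altogether,
\begin{equation}
C_{L}(S)\leq(1+\alpha)C_{L}(\phi(S))+\theta^{-L}C(\eta P)+\tau(B).\label{err}
\end{equation}
Let $J\rightarrow\infty$, so that $\eta\rightarrow0$ while $\theta$ stays fixed. Then let $\alpha\rightarrow0$ and $B\rightarrow\infty$. The last term vanishes by dominated convergence.

\subsubsection{Achievable Scheme}

Both terminals quantize the gains with $\phi$, and the receiver degrades each block to gain $\phi(S_{l})$. The scheme of Theorem \ref{T1} then achieves $C_{L}(\phi(S))$.

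\subsection{The Cost of the Deadline: Proof of Theorem \ref{T3}}

\subsubsection{Converse}

Consider a policy for $L+1$ blocks and a history $(m,h)$. By (\ref{drop}),
\[
R^{\ast}(m,h)\leq c_{m}+\psi_{m}(R^{\ast}(m,h)).
\]
The last term is at most the rate along $h$ of the $L$-block policy that follows state $m$. Averaging over the i.i.d.\ gains gives $(L+1)C_{L+1}\leq\Ce+LC_{L}$, that is, $\Delta_{L+1}\geq\Delta_{L}$.

For one block, $\rho_{m}\leq c_{m}$ by (\ref{drop}). If $\rho_{1}=c_{1}$, then $a_{1}(\rho_{1})\leq c_{1}$ forces $z(\rho_{1})=0$, and so $\rho_{M}=c_{1}<c_{M}$. Thus no layering has $\rho_{m}=c_{m}$ for all $m$. Since the maximum in (\ref{cap}) is attained, $\Delta_{1}>0$.

\subsubsection{Achievable Scheme}

Call a policy \textit{safe} if its final rate is at least $c_{M}-c_{1}$ along every sequence of positive gains. The layering $(0,\ldots,0,c_{M})$ has power $P$, and it satisfies $\psi_{m}(r)=r-c_{m}$ for $r\geq c_{M}$. Place a block with this layering in front of a safe policy. Since $c_{m}+R^{\ast}(h)\geq c_{M}$, the new rate along $(m,h)$ is $c_{m}+R^{\ast}(h)$. The new policy is again safe, and its mean total rate is larger by exactly $\Ce$. So the total loss of any safe policy bounds $\Delta_{L}$ for all large $L$, and by monotonicity for all $L$.

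The layering $(c_{1},\ldots,c_{1})$ has power $P$ and $\psi_{m}(r)=(r-c_{1})^{+}$ for $m\geq1$. Using it in $\lceil c_{M}/c_{1}\rceil-1$ blocks gives a safe policy. This proves (a).

For (b), we recall the standard one-block optimization \cite{Tse,SS}. By (\ref{id}), the mean rate of a layering is
\[
\sum_{m=1}^{M}\pi_{m}(\rho_{m}-\rho_{m-1})=\sum_{m=1}^{M}\int_{z(\rho_{m})}^{z(\rho_{m-1})}\frac{\pi_{m}}{t_{m}+z}\,dz.
\]
This is at most the integral in (\ref{closed}). The smallest index maximizing $\pi_{m}/(t_{m}+z)$ is nonincreasing in $z$. Assigning each $z\in[0,P]$ to that index therefore defines a layering, and the integral equals $C_{1}$.

The index is $1$ for $z\geq z^{\ast}$. The hypothesis of (b) implies $P>z^{\ast}$, so this layering has $\rho_{1}\geq c_{1}-C(s_{1}z^{\ast})\geq c_{M}-c_{1}$. It is therefore safe. Hence $\Delta_{L}=\Delta_{1}$, which is (\ref{closed}). The hypothesis holds for large $P$ because $c_{M}-c_{1}\leq\ln(s_{M}/s_{1})$.

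\subsubsection{Separability}

It suffices to prove (c) for $L=2$, since further blocks can be coded separately. Let $\rho$ be optimal for one block.

Suppose first that $\rho_{M}>\rho_{1}$, and use $\rho$ in both blocks. The Lipschitz property gives $R^{\ast}(m,k)\geq\rho_{m}+\rho_{k}$. The inequality is strict for $(m,k)=(1,M)$, because by (\ref{slope}) the slope of $\psi_{1}$ is less than one on $(\rho_{1},\rho_{M})$. So $C_{2}>C_{1}$.

Suppose instead that $\rho_{M}=\rho_{1}$, so that $C_{1}\leq c_{1}$. Use $(c_{1},\ldots,c_{1})$ in the second block. In the first block use
\[
\tilde{\rho}_{1}=\cdots=\tilde{\rho}_{M-1}=c_{1}-C(s_{1}y),\qquad\tilde{\rho}_{M}=\tilde{\rho}_{1}+C(s_{M}y),
\]
with $y\in(0,P)$ so small that $\tilde{\rho}_{M}\leq2c_{1}$. This layering has power $P$, and $\psi_{m}(r)=r-\tilde{\rho}_{1}-C(s_{m}y)$ for $r\geq\tilde{\rho}_{M}$. Hence
\[
R^{\ast}(m,k)=2c_{1}+C(s_{m}y)-C(s_{1}y),
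\]
whose mean exceeds $2c_{1}$.

\subsection{No Feedback: Proof of Theorem \ref{T4}}

For a sequence of gains $\mathbf{g}=(g_{1},\ldots,g_{L})$, let $A(\mathbf{g})=\sum_{l}C(g_{l}P)$, and write $\mathbf{S}=(S_{1},\ldots,S_{L})$. By the Berry--Esseen theorem, uniformly in $x$,
\begin{equation}
\Pr\left(A(\mathbf{S})\leq L\Ce-x\sigma\sqrt{L}\right)=Q(x)+O(L^{-1/2}).\label{BE}
\end{equation}

\subsubsection{Converse}

Take a sequence of codes without feedback that achieves final rates $R(\mathbf{g})$, with the sets $T$ shrunk as before. Let $Y(\mathbf{g})$ be the output of all $L$ blocks, and let
\[
F(\mathbf{g})=\frac{1}{n}I(X_{1},\ldots,X_{L};Y(\mathbf{g})).
\]
We show that $F$ can fluctuate only if much of it is left undecoded.

Fix $\mathbf{g}$, let $U$ be the bits decoded under $\mathbf{g}$, and let $Y_{-l}$ be $Y(\mathbf{g})$ without block $l$. Define
\[
\gamma_{l}(s)=\frac{1}{n}I(X_{l};\sqrt{s}X_{l}+Z_{l}\,|\,U,Y_{-l}).
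\]
Given $X_{l}$, the output of block $l$ is independent of $U$ and of the other outputs. Conditioning on fewer of those outputs can therefore only increase this mutual information. The chain rule and Fano's inequality give
\begin{equation}
\sum_{l}\gamma_{l}(g_{l})\leq\frac{1}{n}I(X_{1},\ldots,X_{L};Y(\mathbf{g})|U)=F(\mathbf{g})-R(\mathbf{g})+o(1).\label{resid}
\end{equation}

Let $\mathbf{g}^{\prime}$ differ from $\mathbf{g}$ only in block $l$. If $g_{l}^{\prime}\leq g_{l}$, then $F(\mathbf{g}^{\prime})\leq F(\mathbf{g})$. If $g_{l}^{\prime}>g_{l}$, expand both values of $F$ by the chain rule through $U$. Since
\[
I(U;Y(\mathbf{g}^{\prime}))-I(U;Y(\mathbf{g}))\leq H(U|Y(\mathbf{g}))=o(n),
\]
we obtain, with $\kappa=s_{M}/s_{1}$,
\begin{equation}
F(\mathbf{g}^{\prime})-F(\mathbf{g})\leq\gamma_{l}(g_{l}^{\prime})-\gamma_{l}(g_{l})+o(1)\leq\kappa\gamma_{l}(g_{l})+o(1).\label{incr}
\end{equation}
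For the last step, write $\gamma_{l}(g_{l})=C(g_{l}y)$. Lemma \ref{L2} then gives $\gamma_{l}(g_{l}^{\prime})\leq C(g_{l}^{\prime}y)\leq\kappa C(g_{l}y)$. The increment in (\ref{incr}) is also at most $c_{M}$, the largest capacity of one block.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\[
\operatorname{Var}[F(\mathbf{S})]\leq\sum_{l}\E\left[\left((F(\mathbf{S}^{(l)})-F(\mathbf{S}))^{+}\right)^{2}\right],
\]
where $\mathbf{S}^{(l)}$ has its $l$th entry resampled independently. Insert the two bounds on the increments, use (\ref{resid}), and let $n\rightarrow\infty$ along a subsequence on which $F$ converges. The limit satisfies $R\leq F\leq A$ and
\begin{equation}
\operatorname{Var}[F(\mathbf{S})]\leq\kappa c_{M}\,\E[F(\mathbf{S})-R(\mathbf{S})].\label{var}
\end{equation}

Write $\E[R(\mathbf{S})]=L\Ce-x\sigma\sqrt{L}$. We prove that $x\geq\sqrt{\ln L}-2$ for large $L$, and may assume that $x\leq\sqrt{\ln L}$. On the event $A(\mathbf{S})\leq L\Ce-(x+1)\sigma\sqrt{L}$, the value $F(\mathbf{S})$ lies at least $\sigma\sqrt{L}$ below its mean. Also $\E[F-R]\leq x\sigma\sqrt{L}$. Chebyshev's inequality, (\ref{BE}), and (\ref{var}) give
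\[
Q(x+1)\leq\frac{\kappa c_{M}x}{\sigma\sqrt{L}}+O(L^{-1/2})=O\left(\sqrt{(\ln L)/L}\right).
\]
On the other hand, $Q(\sqrt{\ln L}-1)$ is of order $e^{\sqrt{\ln L}}/\sqrt{L\ln L}$, which is eventually larger. Hence $x+1\geq\sqrt{\ln L}-1$, as required.

\subsubsection{Achievable Scheme}

Use one Gaussian codebook of total rate $R=L\Ce-\sigma\sqrt{L\ln L}$ across all blocks. It is decodable whenever $A(\mathbf{S})>R$. By (\ref{BE}), this fails with probability $Q(\sqrt{\ln L})+O(L^{-1/2})=O(L^{-1/2})$. The mean total rate is therefore $R-O(\sqrt{L})$.

\section{\label{S6}Discussion}

Two blocks and two positive gains are enough to show how Theorem \ref{T1} couples the blocks. Let $\rho$ be the layering of the first block, and let $d$ be the rate that the second block delivers by itself. If the first block is strong, the total rate is $\rho_{2}+d$, as with separable coding. If it is weak, (\ref{rec}) gives
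\begin{equation}
R^{\ast}=\min\left\{\ln\frac{e^{d}N_{1}-N_{2}}{t_{1}-t_{2}},\;d+C(s_{1}z(0))\right\}.
\end{equation}
The second term applies when the second block clears the whole backlog. The weak block then contributes its full capacity, although part of its power was aimed at the strong state. The first term applies when only part of the backlog is cleared. In this range each further nat in the second block yields more than one nat of message, and the receiver stops partway through a layer. This is why the scheme cuts the layers into smaller segments.

For a numerical example, let the gains be $1$ and $4$ with equal probability, and let $P=5$. Then $z^{\ast}=1/2$, and the hypothesis of Theorem \ref{T3}(b) reads $36\geq31.5$. We have $\Ce=\frac{1}{2}\ln126$ and $C_{1}=\frac{1}{2}\ln48$, so
\[
C_{L}=\frac{1}{2}\ln126-\frac{1}{2L}\ln\frac{21}{8}\approx2.418-\frac{0.483}{L}.
\]
Separable coding loses about $20\%$ of the ergodic capacity for every $L$, while the optimal scheme loses about $2\%$ at $L=10$.

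More generally, Theorem \ref{T3} shows that a gap of $\epsilon$ to the ergodic capacity requires a deadline of order $1/\epsilon$ with feedback. By Theorem \ref{T4}, it requires a deadline of order $\epsilon^{-2}\ln(1/\epsilon)$ without feedback.

\section{\label{S7}Conclusions}

We have determined the expected capacity of the block-fading Gaussian channel with one-block-delayed state feedback for every decoding deadline. For finite-state fading we have found the entire region of decodable rates. The optimal scheme layers a queue of bits in each block, keeps in the queue only what the receiver still needs, and decodes backwards. The converse shows that one layered code dominates any input of a block for all subsets of the message at once. As for the interference channels of \cite{SSEP}, the fading states cannot in general be coded separately.

Without feedback, we have found the leading term of the gap to the ergodic capacity, but not the exact expected capacity at a fixed deadline. Theorem \ref{T1} is only an outer bound in that setting, because the layering given by Lemma \ref{L3} depends on the earlier states. The same is true of feedback delays longer than one block. Channels with several antennas at both ends, whose states are not ordered even within a block, are also not covered.

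\end{document}
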